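\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\D}{\mathcal D}
\newcommand{\e}{\epsilon}
\newcommand{\kp}{\kappa}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\no}{\textsc{No}}

\title{Interpolating between $k$-Median and $k$-Center is Harder than Both:\\
Inapproximability of Ordered $k$-Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{ordered $k$-median} problem asks for $k$ centers in a finite metric space that
minimize a weighted sum of the sorted assignment costs, with larger costs receiving larger
weights. Its two extreme cases, $k$-center and $k$-median, can both be approximated within
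a factor of $2$. We prove that the cases in between cannot: ordered $k$-median is NP-hard
to approximate within a factor of $2.39$. Here every point may serve as a center, a setting
in which the best previous lower bound was the factor $2$ inherited from $k$-center. The
factor $2$ is already out of reach for $\{0,1\}$-weights, that is, for minimizing the sum
of the $\ell$ largest assignment costs. The same holds for the $p$-norm of the assignment
costs, for every large constant $p$. Our reductions start from hypergraph vertex cover and
use a gadget in which a solution must either serve a few points very badly or serve many
points somewhat badly.
\end{abstract}

\section{Introduction}
In the \emph{ordered $k$-median} problem, the input consists of a metric space
$(\D,\{c_{ij}\})$ on $n$ points, an integer $k$, and weights $w_1\geq\dots\geq w_n\geq 0$.
A solution is a set $S\subseteq\D$ of at most $k$ centers, and every point of $\D$ is
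eligible to be a center. Point $j$ incurs the assignment cost
$c_j(S):=\min_{i\in S}c_{ij}$. If $c^{\downarrow}(S)$ lists these costs from largest to
smallest, the objective to be minimized is
\[
\cost(w;S):=\sum_{j=1}^n w_j\,c^{\downarrow}_j(S).
\]
Let $\Top_\ell(S)$ denote the sum of the $\ell$ largest assignment costs. Minimizing
$\Top_\ell$ is the case of $\{0,1\}$-weights, known as the \emph{$\ell$-centrum
problem}~\cite{Tamir01}. It is $k$-center when $\ell=1$ and $k$-median when $\ell=n$. The
ordered objectives are exactly the nonnegative combinations of the functions $\Top_\ell$.

Both extremes are well understood. The $k$-center problem has a
$2$-approximation~\cite{Gonzalez85,HochbaumS85}, and a smaller factor is
NP-hard~\cite{HsuN79}. For $k$-median, the factor $2+\e$ of~\cite{CGLSS25} was recently
improved to $1.95$~\cite{Buhai26}, and a factor of $1+2/e+\e$ has been
announced~\cite{OpenAI26}. For general weights, Aouad and Segev~\cite{AouadS} gave an
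$O(\log n)$-approximation. Constant factors were then obtained by Byrka, Sornat and
Spoerhase~\cite{ByrkaSS18} ($38+\e$) and by Chakrabarty and Swamy~\cite{CS18} ($18+\e$, and
$8.5+\e$ for $\{0,1\}$-weights). The latter authors subsequently reached
$5+\e$~\cite{CS19}. On the other side, we know of no earlier lower bound beyond the one for
$k$-center. It was therefore possible that interpolating between the two problems costs
nothing, and that a $(2+\e)$-approximation exists for all weights.

We rule this out. Our main result (Theorem~\ref{genthm}) is that ordered $k$-median is
NP-hard to approximate within any constant factor below
\[
\alpha^*:=\frac{18+4\ln(3/2)}{9-2\ln(3/2)}=2.396\ldots,
\]
even when the objective combines just two functions $\Top_\ell$. In Section~\ref{unit}, we
introduce the basic gadget and use it to show that $\ell$-centrum is NP-hard to approximate
within some constant strictly larger than $2$. A similar bound holds for the other standard
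interpolation between the two problems, the $p$-norm of the assignment costs. In
Section~\ref{gen}, we chain gadgets together to prove the main result. We also obtain a
lower bound on the trade-off between $\Top_\ell$ and the $k$-median objective. The
inapproximability factors persist if an algorithm may open $(1+\gamma)k$ centers, for a
small constant $\gamma>0$.

We do not determine the exact approximation threshold, and we give no new algorithm. For
$\ell$-centrum, the excess over $2$ that we prove is tiny and not explicit.

\subsection{Relationship with earlier lower bounds}
If centers must come from a separate set of facilities, the problem contains $k$-supplier
and is hard to approximate within $3-\e$~\cite{HochbaumS86}. That argument does not survive
in the model studied here and in~\cite{CS18}: opening centers at the clients of the hard
instance achieves the factor $2$. Our gadget is designed to make this way out expensive.

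We use two ideas from earlier work. The first is the classical reduction from a covering
problem to $k$-center~\cite{HsuN79}, which appears below as the \emph{anchor}. The second
is the nearly tight hardness of hypergraph vertex cover, due to Dinur, Guruswami, Khot and
Regev~\cite{DGKR05}. Anand and Lee~\cite{AnandL24} also reduce from hypergraph vertex cover
in order to handle centers placed at clients. Their lower bound concerns $k$-median, assumes
the Unique Games Conjecture, and is below $2$.

\section{The setting with \boldmath $\{0,1\}$-weights}\label{unit}
We begin with the $\ell$-centrum problem, which needs only one copy of the gadget.

Write $\tau(H)$ for the minimum size of a vertex cover of a hypergraph $H$. All our
reductions start from the following problem. The lemma is a restatement of the result
of~\cite{DGKR05}, and we derive it in Appendix~\ref{append-source}.

\begin{lemma}\label{source}
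For every integer $q\geq 4$ there is an integer $\Delta$ for which the following is
NP-hard. The input is a $q$-uniform hypergraph $H=(V,E)$ without isolated vertices, an
integer $\kp\geq 1$ with $|E|\leq\Delta\kp$, and a set $M$ of pairwise disjoint edges with
$\kp/2\leq|M|\leq\kp$. The task is to distinguish between the cases
\[
\yes:\ \ \tau(H)\leq\kp,\qquad\qquad \no:\ \ \tau(H)\geq(q-2)\kp .
\]
\end{lemma}

The idea is to exploit how close $q-2$ is to $q$. Represent each edge of $H$ by clients
at distance $1$ from its vertices. In the \no\ case, the budget is barely enough to come
close to a vertex cover of $H$, and only if nearly every center is close to $q$ vertices.
This forces nearly all centers onto the edge clients. We then attach a second population
of clients, at distance $x\leq 1$, to groups of slightly fewer than $q$ vertices. A small
vertex cover serves almost all of these clients at cost $x$, whereas centers at edge clients
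serve them at cost $1+x$. Moving more than a few centers into the groups leaves some edge
clients with cost $2+x$.

Each of our instances is a graph whose nodes are the points of $\D$. We call its edges
\emph{links}, to distinguish them from the edges of $H$. Links have positive rational
lengths, and $c_{ij}$ is the minimum of $3$ and the shortest-path distance from $i$ to $j$.
This is a metric, also when the graph is disconnected. The graph is a disjoint union of
components of two kinds. The word ``client'' below is only a label: all points count in the
objective, and all points may be centers.

\paragraph{The anchor $A(\rho)$.}
Let $0<\rho\leq 1$. There is a point for each vertex of $H$. For each edge of $H$ there are
several \emph{edge clients}, each joined to the $q$ vertices of that edge by links of
length $\rho$.

\begin{claim}\label{anchor}
In the \yes\ case, $\kp$ centers suffice to give every client of $A(\rho)$ cost at most
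$\rho$. In the \no\ case, suppose that $k'<(q-2)\kp$ and that each edge has $\ell+k'$
clients. Then for any $S$ with $|S|\leq k'$, at least $\ell$ of these clients have cost at
least $2\rho$.
\end{claim}

\begin{proof}
In the \yes\ case, open a vertex cover. In the \no\ case, some edge has no vertex in $S$,
and at least $\ell$ of its clients are not in $S$. A path from such a client to $S$ has at
least two links.
\end{proof}

\paragraph{The gadget $G(m,x,r)$.}
Let $m\geq 2$ be a divisor of $q$, and let $0<x\leq r$ with $r+x\leq 3$. Split every
$e\in M$ arbitrarily into parts $e_1,\dots,e_m$ of size $q/m$. Take $m^2$ disjoint copies of
$H$, indexed by the pairs $(a,b)\in[m]\times[m]$. For each $e\in M$, the vertex set
$e\setminus e_a$ in copy $(a,b)$ is called a \emph{group}. The groups are pairwise disjoint
and have size $q(1-1/m)$. Let $g:=m^2|M|$ be the number of groups and let $K:=m^2\kp$, so
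that $g\geq K/2$. The gadget has the following points and links.
\begin{enumerate}[label=C\arabic*., itemsep=0.3ex]
\item \textbf{Vertices.} There is a point for each vertex of each copy.
\item \textbf{Edge clients.} Each edge of each copy has $P$ clients. Each of them is joined
to the $q$ vertices of the edge by \emph{long} links, of length $r$.
\item \textbf{Group clients.} Each group has $Q$ clients. Each of them is joined to all
vertices of the group by \emph{short} links, of length $x$.
\item \textbf{Hubs.} For every set of $m$ groups there is one hub, joined to all clients of
these $m$ groups by long links, of length $r$.
\end{enumerate}
The positive integers $P$ and $Q$ will be specified in each application. The number of
vertices and hubs does not depend on them, and it is polynomial because $m$ is a constant.

\begin{lemma}\label{complete}
In the \yes\ case, $K+\kp$ centers can be placed in $G(m,x,r)$ so that all its clients have
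cost at most $r$, and all but a $1/m$ fraction of its group clients have cost at most $x$.
\end{lemma}

\begin{proof}
Open the same minimum vertex cover in all $m^2$ copies, using at most $K$ centers. Every
edge client now has cost at most $r$. Each $e\in M$ has a cover vertex in some part $e_a$.
This vertex lies in the group obtained from $e$ in every copy $(a',b)$ with $a'\neq a$.
Hence at most $m|M|=g/m$ groups contain no center. The clients of the other groups have cost
at most $x$. The exceptional groups can be covered by $|M|\leq\kp$ hubs, and opening these
gives their clients cost at most $r$.
\end{proof}

Now fix an arbitrary set $S$ of centers. A vertex of the gadget is \emph{reached} if it has
a path to $S$ of length less than $r+x$. An edge is \emph{far} if none of its vertices is
reached. A group is \emph{touched} if $S$ contains one of its vertices, one of its clients,
or a hub joined to its clients.

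\begin{lemma}\label{sound}
Clients of far edges have cost at least $\min\{3,2r+x\}$, and clients of untouched groups
have cost at least $r+x$. Moreover, suppose that we are in the \no\ case, and that the
gadget has $s$ centers, $t$ touched groups and $u$ far edges. Then
\begin{equation}\label{budget}
s\ \geq\ K\Bigl(1-\frac 2q\Bigr)+\frac tm-\frac uq .
\end{equation}
\end{lemma}

\begin{proof}
A client of a far edge is not a center, since it would reach the vertices of that edge. So
any path from it to $S$ begins with a long link to an unreached vertex, and has length at
least $r+(r+x)$.

Every link has length at least $x$. Thus a path of length less than $r+x$ is either a
single long link, or consists of short links only. In the second case it stays within the
vertices and clients of one group, unless it has no links at all. This proves the statement
about untouched groups. It also shows that
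\begin{itemize}[nosep]
\item a center at an edge client reaches $q$ vertices and touches no group;
\item a center at a vertex or group client reaches at most $q(1-1/m)$ vertices and touches
at most one group;
\item a center at a hub reaches no vertex and touches $m$ groups.
\end{itemize}
Let $s_1,s_2,s_3$ be the numbers of centers of these three kinds, so that
$t\leq s_2+ms_3$. The reached vertices, together with one vertex from each far edge, form a
vertex cover of all $m^2$ copies of $H$. Therefore
\[
q(s_1+s_2)-\frac{q s_2}{m}+u\ \geq\ (q-2)K .
\]
Dividing by $q$ and adding $s_3$ to both sides gives
$s\geq K(1-2/q)+(s_2+ms_3)/m-u/q$, which implies~\eqref{budget}.
\end{proof}

For the theorems of this section we use the following choice of parameters.

\begin{claim}\label{dich}
Let $m=32$ and $q=2m^2$. In the \no\ case, if $|S|\leq K+3\kp$, then the gadget has at least
$\kp$ far edges or at most $5g/16$ touched groups.
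\end{claim}

\begin{proof}
We have $2K/q=\kp$. If $u<\kp$, then \eqref{budget} gives $t/m\leq 4\kp+u/q\leq 5\kp$. So
$t\leq160\kp$, while $g\geq K/2=512\kp$.
\end{proof}

\begin{theorem}\label{unitthm}
There are constants $\delta,\gamma>0$ such that $\ell$-centrum is NP-hard to approximate
within a factor of $2+\delta$, even if $(1+\gamma)k$ centers may be opened.
\end{theorem}

\begin{theorem}\label{pthm}
There are constants $p_0$ and $\gamma>0$ with the following property. For every fixed
$p\geq p_0$, minimizing $\bigl(\sum_j c_j(S)^p\bigr)^{1/p}$ over sets of $k$ centers is
NP-hard to approximate within a factor of $2+\frac1{2p}$, even if $(1+\gamma)k$ centers may
be opened.
\end{theorem}

We prove Theorem~\ref{unitthm} next. The proof of Theorem~\ref{pthm} is similar and appears
in Appendix~\ref{append-p}. We will use two elementary facts about $\Top_\ell$. It is at
least the total cost of any $\ell$ points, and for every $\rho\geq0$,
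\begin{equation}\label{topub}
\Top_\ell(S)\leq\ell\rho+\sum_{j\in\D}\max\{0,c_j(S)-\rho\}.
\end{equation}

\subsection{Proof of Theorem~\ref{unitthm}}
Take $m=32$ and $q=2m^2$, let $\Delta$ be given by Lemma~\ref{source}, and set
$\eta:=1/(16m^2\Delta)$. The instance consists of the gadget $G(m,1,1+\eta)$ and the anchor
$A(1)$. Set $k:=K+2\kp$ and $k':=k+\kp$. Then $k'/k$ is a constant larger than $1$, and
$k'=1027\kp<(q-2)\kp$.

Let $Z$ be the total number of vertices and hubs. Let $\ell$ be the smallest common multiple
of $g$ and $16m^2|E|$ that is at least $16Z/\eta$. Set
\[
P:=\frac{\ell}{16m^2|E|},\qquad Q:=\frac{2\ell}{g},
\]
and give each edge of the anchor $\ell+k'$ clients. The gadget thus has $\ell/16$ edge
clients and $2\ell$ group clients. The instance has polynomial size.

\paragraph{The \yes\ case.}
Open the centers given by Claim~\ref{anchor} and Lemma~\ref{complete}, at most $k$ in all.
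Only the following points can have cost above $1$: the $\ell/16$ edge clients of the gadget
and at most $2\ell/m=\ell/16$ group clients, whose costs are at most $1+\eta$; and the $Z$
vertices and hubs, whose costs are at most $3$. By~\eqref{topub} with $\rho=1$,
\[
\Top_\ell(S)\leq\ell+\eta\ell/8+2Z\leq(1+\eta/4)\ell .
\]

\paragraph{The \no\ case.}
Let $|S|\leq k'$, and apply Claim~\ref{dich} and Lemma~\ref{sound}. If at most $5g/16$ groups
are touched, then at least $\ell$ group clients have cost at least $2+\eta$. Otherwise there
are at least $\kp$ far edges. Their clients have cost $3$, and the number of these clients
is between $\kp P\geq\eta\ell$ and $\ell/16$. By Claim~\ref{anchor}, we can extend them to a
set of $\ell$ points by adding anchor clients of cost at least $2$. In both cases,
$\Top_\ell(S)\geq(2+\eta)\ell$.

Since $(2+\eta)/(1+\eta/4)>2+\eta/3$, the theorem holds with $\delta=\eta/3$. \qed

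\section{The general weighted case}\label{gen}
With general weights, we can charge separately for the two kinds of failure in
Lemma~\ref{sound}. This gives a much larger gap.

\begin{theorem}\label{genthm}
For every constant $\alpha<\alpha^*=2.396\ldots$ there is a constant $\gamma>0$ such that
ordered $k$-median is NP-hard to approximate within a factor of $\alpha$, even if
$(1+\gamma)k$ centers may be opened. This holds for objectives that are positive
combinations of two functions $\Top_\ell$ and $\Top_{\ell'}$.
\end{theorem}

The gadget $G(m,x,1)$ offers a solution two options: leave a far edge, whose clients pay
$2+x$, or let almost all group clients pay $1+x$ instead of $x$. We would like to pose this
choice for many values of $x$ at once. The obstacle is that all gadgets share one budget. A
solution that accepts far edges in one gadget can withdraw centers from it, and use them
to escape the choice in the others.

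We cannot prevent such transfers, but we can control their direction. In
Section~\ref{chain}, we give the gadgets rapidly decreasing sizes, so that centers withdrawn
from a gadget are too few to affect any earlier one. In Section~\ref{weights}, we let $x$
decrease along this chain, and we balance the numbers of clients so that the cost does not
depend on where the first far edge occurs.

\subsection{A chain of gadgets}\label{chain}
Fix an integer $L\geq1$ and a rational $\e\in(0,1)$. For $h=L,L-1,\dots,1$ in turn, let $m_h$
be the smallest power of $2$ satisfying
\begin{equation}\label{mdef}
m_h\ \geq\ \frac2\e\Bigl(L+4+\sum_{h'>h}m_{h'}^2\Bigr).
\end{equation}
Then $m_1\geq\dots\geq m_L\geq1/\e$. Let $W:=\sum_h m_h^2$ and $q:=2m_1W$, so that every $m_h$
divides $q$. All these numbers are constants. We apply Lemma~\ref{source} with this $q$, and
set
\[
k:=(W+L+2)\kp,\qquad k':=k+\kp .
\]
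Again $k'/k$ is a constant larger than $1$. Since $W\geq2(L+4)$ and $q\geq4W$, we have
$k'<(q-2)\kp$.

A \emph{chain} consists of the gadgets $G_h:=G(m_h,x_h,1)$ for $h\in[L]$, where
$x_1,\dots,x_L\in(0,1)$. We write $K_h=m_h^2\kp$ and $g_h$ for the values of $K$ and $g$ in
$G_h$. In the \yes\ case, $k$ centers suffice to apply Lemma~\ref{complete} to every gadget
and Claim~\ref{anchor} to two anchors. For the \no\ case we have the following.

\begin{lemma}\label{chainlem}
Consider any instance containing a chain, and suppose that we are in the \no\ case. Let
$|S|\leq k'$. Let $i$ be the smallest index such that $G_i$ has a far edge, with $i:=L+1$ if
there is none. Then for every $h<i$, at least a $1-\e$ fraction of the group clients of
$G_h$ have cost at least $1+x_h$.
\end{lemma}

\begin{proof}
Let $t_h$ be the number of touched groups in $G_h$. The gadgets $G_1,\dots,G_{i-1}$ have no
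far edges, and together they contain at most $k'$ centers. Summing~\eqref{budget} over them
gives
\[
\sum_{h<i}\frac{t_h}{m_h}\ \leq\ k'-\sum_{h<i}K_h+\frac{2W\kp}{q}
\ \leq\ \Bigl(L+4+\sum_{h'\geq i}m_{h'}^2\Bigr)\kp .
\]
For each $h<i$, the right-hand side is at most $\e m_h\kp/2$ by~\eqref{mdef}. Hence
$t_h\leq\e K_h/2\leq\e g_h$. All groups of $G_h$ have the same number of clients, so the
statement follows from Lemma~\ref{sound}.
\end{proof}

A chain of length one already limits how well $\Top_\ell$ and the $k$-median objective
$\Top_n$ can be approximated together. Bicriteria guarantees of this type were studied, for
$\ell=1$, by Alamdari and Shmoys~\cite{AlamdariS17}. In the next theorem, $\ell$ is part of
the input.

\begin{theorem}\label{tradeoff}
Let $2\leq\alpha<3$ and $\beta>1$ satisfy $(\alpha-2)(\beta-1)<1$. Suppose that we are given
$\ell,B,B'$, and are promised that some $k$ centers have $\Top_\ell\leq B$ and
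$\Top_n\leq B'$. Then it is NP-hard to find $k$ centers with $\Top_\ell\leq\alpha B$ and
$\Top_n\leq\beta B'$.
\end{theorem}

\begin{proof}
Choose a rational $x\in(0,1)$ with $\alpha-2<x<1/(\beta-1)$. Then choose $\e$ so small that
$\alpha(1+\e)<2+x$ and $\beta(x+2\e)<(1-\e)(1+x)$. The instance is the chain with $L=1$ and
$x_1=x$. Let $Z$ be the number of vertices and hubs, and set $P:=\ell:=\lceil2Z/\e\rceil$. Let
$Y$ be the number of points that are not group clients. Choose $Q$ so that the number $N$ of
group clients is at least $3Y/\e$.

In the \yes\ case, Lemma~\ref{complete} gives a solution with
\[
\Top_\ell\leq\ell+2Z\leq(1+\e)\ell=:B,\qquad
\Top_n\leq N(x+\e)+3Y\leq N(x+2\e)=:B' .
\]
In the \no\ case, a solution with a far edge has $\Top_\ell\geq(2+x)\ell>\alpha B$. By
Lemma~\ref{chainlem}, a solution without one has $\Top_n\geq(1-\e)(1+x)N>\beta B'$.
\end{proof}

\subsection{Choosing the distances and the weights}\label{weights}
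Let $L\geq2$. We space $x_1,\dots,x_L$ evenly from $2/3$ down to $1/3$, that is,
\[
x_h:=\frac23-\frac{h-1}{3(L-1)}\quad(h\in[L]),\qquad\text{and we put }x_{L+1}:=0.
\]
The number of group clients in $G_h$ will be proportional to
\[
\nu_h:=\frac{x_h-x_{h+1}}{x_h+1/3}\quad(h\in[L]).\qquad\text{Let }\nu:=\sum_{h=1}^L\nu_h .
\]

\begin{claim}\label{nu}
(i) For every $i\in[L+1]$, we have $\sum_{h<i}\nu_h(x_h+\frac13)=\frac23-x_i$.
(ii) We have $\sum_{h=1}^L\nu_hx_h=(2-\nu)/3$.
(iii) We have $\frac12\leq\nu\leq1$, and $\nu\to\frac12+\ln\frac32$ as $L\to\infty$.
\end{claim}

\begin{proof}
The sum in (i) telescopes, and (ii) is the case $i=L+1$ of (i). For (iii), note that
$\nu_L=1/2$. The other terms form a Riemann sum for
$\int_{1/3}^{2/3}\frac{dx}{x+1/3}=\ln\frac32$, and the integrand is at most $3/2$.
\end{proof}

The instance consists of the chain with these $x_h$ and the two anchors $A(1)$ and $A(1/3)$.
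We fix the numbers of clients in the following order.
\begin{enumerate}[label=N\arabic*., itemsep=0.3ex]
\item Let $Z$ be the total number of vertices and hubs, and set $\ell:=\lceil2Z/\e\rceil$.
Give each edge of each gadget $\ell$ clients, and each edge of $A(1)$ $\ell+k'$ clients.
\item Let $Y$ be the number of points specified so far, including the vertices and hubs. Let
$N$ be the smallest integer that is at least $3Y/\e$ and for which $\nu_hN$ is a multiple of
$g_h$ for every $h$. Give $G_h$ a total of $\nu_hN$ group clients, divided equally among its
groups.
\item Set $\ell':=\nu N$, and give each edge of $A(1/3)$ $\ell'+k'$ clients.
\end{enumerate}
For fixed $L$ and $\e$, the instance has polynomial size. The weights are
$w_j:=\frac1\ell\mathbf 1[j\leq\ell]+\frac1N\mathbf 1[j\leq\ell']$. They are non-increasing,
and
\[
\cost(w;S)=\frac{\Top_\ell(S)}{\ell}+\frac{\Top_{\ell'}(S)}{N}.
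\]

\begin{lemma}\label{genyes}
In the \yes\ case, some $S$ with $|S|\leq k$ has $\cost(w;S)\leq\frac{5-\nu}{3}+3\e$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{complete} to each gadget and Claim~\ref{anchor} to each anchor. Every client
then has cost at most $1$. By~\eqref{topub} with $\rho=1$, we get
$\Top_\ell(S)\leq\ell+2Z\leq(1+\e)\ell$.

Next we use~\eqref{topub} for $\ell'$ with $\rho=1/3$. The clients of $A(1/3)$ contribute
nothing to the sum. In $G_h$, at most a $1/m_h\leq\e$ fraction of the group clients have cost
above $x_h$, and each of these contributes at most $1$. The other group clients contribute at
most $x_h-1/3\geq0$ each. The remaining $Y$ points contribute at most $3$ each. Therefore
\[
\Top_{\ell'}(S)\ \leq\ \frac{\nu N}{3}+\sum_{h}\nu_hN\Bigl(x_h-\frac13+\e\Bigr)+3Y
\ \leq\ N\Bigl(\frac{2-\nu}{3}+2\e\Bigr),
\]
where we used parts (ii) and (iii) of Claim~\ref{nu}. Adding the two bounds, divided by
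$\ell$ and $N$ respectively, proves the lemma.
\end{proof}

\begin{lemma}\label{genno}
In the \no\ case, every $S$ with $|S|\leq k'$ has $\cost(w;S)\geq\frac{8+2\nu}{3}-\e$.
\end{lemma}

\begin{proof}
Let $i\in[L+1]$ be the index from Lemma~\ref{chainlem}. We first show that
\begin{equation}\label{first}
\Top_\ell(S)\geq(2+x_i)\ell .
\end{equation}
If $i\leq L$, this holds because the $\ell$ clients of a far edge in $G_i$ have cost at least
$2+x_i$. If $i=L+1$, then $x_i=0$, and we apply Claim~\ref{anchor} to $A(1)$.

To bound $\Top_{\ell'}$, select, for every $h<i$, the group clients of $G_h$ whose cost is at
least $1+x_h$. By Lemma~\ref{chainlem}, we select at least $(1-\e)\nu_hN$ clients of $G_h$.
We select at most $\sum_h\nu_hN=\ell'$ clients in all. By Claim~\ref{anchor}, we can extend
them to a set of $\ell'$ points by adding clients of $A(1/3)$ of cost at least $2/3$. A
selected client of $G_h$ exceeds the cost $2/3$ by at least $x_h+1/3$. So part (i) of
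Claim~\ref{nu} gives
\begin{equation}\label{second}
\frac{\Top_{\ell'}(S)}{N}\ \geq\ \frac{2\nu}{3}+(1-\e)\sum_{h<i}\nu_h\Bigl(x_h+\frac13\Bigr)
\ \geq\ \frac{2\nu}{3}+\frac23-x_i-\e .
\end{equation}
When we divide~\eqref{first} by $\ell$ and add~\eqref{second}, the term $x_i$ cancels and we
obtain the stated bound.
\end{proof}

\paragraph{Proof of Theorem~\ref{genthm}.}
By Claim~\ref{nu}, the ratio $(8+2\nu)/(5-\nu)$ tends to $\alpha^*$ as $L\to\infty$. Given
$\alpha<\alpha^*$, we can therefore fix $L$, and then $\e$, so that
\[
\alpha\Bigl(\frac{5-\nu}{3}+3\e\Bigr)<\frac{8+2\nu}{3}-\e .
\]
Let $\gamma:=1/(W+L+2)$, so that $(1+\gamma)k=k'$. Consider a polynomial-time algorithm that
opens at most $k'$ centers and whose cost is at most $\alpha$ times the optimum for $k$
centers. By Lemmas~\ref{genyes} and~\ref{genno}, its cost is below $\frac{8+2\nu}{3}-\e$
exactly in the \yes\ case. It thus solves the NP-hard problem of Lemma~\ref{source}. \qed

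\appendix

\section{Proof of Lemma~\ref{source}}\label{append-source}
We use the following theorem of Dinur, Guruswami, Khot and Regev~\cite{DGKR05}, in the
unweighted, bounded-degree form recorded by Guruswami and Lee~\cite[Section~2]{GL17}. The
degree bound is needed only for Theorems~\ref{unitthm} and~\ref{pthm}.

\begin{theorem}[\cite{DGKR05,GL17}]
For every $q\geq3$ and $\e>0$ there is an integer $\Delta$ such that, given a $q$-uniform
hypergraph $H=(V,E)$ of maximum degree at most $\Delta$, it is NP-hard to distinguish between
$\tau(H)\leq\frac{1+\e}{q-1}|V|$ and $\tau(H)\geq(1-\e)|V|$.
\end{theorem}

Apply this with $\e=1/(2q)$, for which $(q-2)(1+\e)\leq(q-1)(1-\e)$. We may assume that
$E\neq\emptyset$. Set $\kp:=\bigl\lfloor\frac{1+\e}{q-1}|V|\bigr\rfloor\geq1$. The two cases
then imply $\tau(H)\leq\kp$ and $\tau(H)\geq(q-2)\kp$ respectively. Delete the isolated
vertices, which does not change $\tau(H)$, and compute a maximal set $M$ of pairwise disjoint
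edges.

In the \yes\ case, $|M|\leq\tau(H)\leq\kp$ and $|E|\leq\Delta\,\tau(H)\leq\Delta\kp$. In the
\no\ case, the vertices of $M$ form a vertex cover, so $q|M|\geq(q-2)\kp\geq q\kp/2$. Thus,
if one of the inequalities $|M|\leq\kp$, $|E|\leq\Delta\kp$, $|M|\geq\kp/2$ fails, we know
which case holds. The problem therefore remains NP-hard on inputs that satisfy all three.
\qed

\section{Proof of Theorem~\ref{pthm}}\label{append-p}
Take $m=32$ and $q=2m^2$, and let $\Delta$ be given by Lemma~\ref{source}. Choose $p_0\geq4$
with $(5/4)^{p_0}\geq11m^2\Delta$, and fix $p\geq p_0$. Pick a rational $x$ with
$1/16\leq x^p\leq9/128$, and note that $1/2\leq x<1$.

The instance is the single gadget $G(m,x,1)$, with $k:=K+\kp$ and $k':=k+\kp$. Let $Z$ be the
number of vertices and hubs. Let $N$ be the smallest common multiple of $g$ and $64m^2|E|$
that is at least $128\cdot3^pZ$. Set $Q:=N/g$ and $P:=N/(64m^2|E|)$, so that there are $N$
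group clients and $N/64$ edge clients.

In the \yes\ case, Lemma~\ref{complete} gives $k$ centers with
\[
\sum_jc_j(S)^p\ \leq\ Nx^p+\frac N{32}+\frac N{64}+3^pZ\ \leq\ \frac N8 .
\]

In the \no\ case, let $|S|\leq k'$, and apply Claim~\ref{dich} and Lemma~\ref{sound}. If at
most $5g/16$ groups are touched, then $1+x\geq2\sqrt x$ yields
\[
\sum_jc_j(S)^p\ \geq\ \frac{11}{16}N(1+x)^p\ \geq\ \frac{11}{16}N\,2^px^{p/2}
\ \geq\ \frac{11}{64}\,2^pN .
\]
Otherwise, at least $\kp P\geq N/(64m^2\Delta)$ edge clients have cost at least
$2+x\geq5/2$. By the choice of $p_0$, we again get $\sum_jc_j(S)^p\geq\frac{11}{64}2^pN$.

The $p$-norms in the two cases therefore differ by a factor of at least
$2(11/8)^{1/p}\geq2+\frac{2\ln(11/8)}{p}>2+\frac1{2p}$. \qed

\end{document}
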